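\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newcommand\Z{\mathbb{Z}}
\newcommand\lang{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\begin{document}

\title{Extension and synthesis of sliding block codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the extension problem for sofic shifts: an algorithm decides whether a
sliding block code between sofic shifts extends to a given larger sofic shift.
No irreducibility or entropy assumption is made. More generally, it is decidable
whether a regular relation on bi-infinite words contains the graph of a sliding
block code. For specifications given by sofic constraints, this remains decidable
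when the anticipation of the code is prescribed.

It follows that retracts, weak equivalence and von Neumann regularity are
decidable for arbitrary sofic shifts, and that extensions, sections and retracts
are decidable for one-sided sofic shifts.

We also characterize, by a decidable condition, the codes that extend to a factor
map from an irreducible sofic shift onto an irreducible sofic shift of lower
entropy.
\end{abstract}

Sliding block codes are the morphisms of symbolic dynamics, and many
constructions in the subject start from a code on a small subshift and extend it
to a larger one. The standard tool for this is the extension lemma of
M.~Boyle~\cite{boyle83}: if the target is a mixing shift of finite type, the
periods of periodic points are the only obstruction. A sofic target is harder to
handle, because a sequence can be admissible in every window of a given size
without being admissible.

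Two neighbouring questions have been answered for sofic shifts.
W.~Krieger~\cite{krieger11} gave a decidable criterion for the existence of a
code from one irreducible sofic shift into another. He also gave one for the
existence of a factor map between mixing sofic shifts of unequal entropy, which
is the main case of \cite[Problem~8.1]{boyle08}. V.~Salo and
I.~T\"orm\"a~\cite[Theorem~1]{salotorma} proved that it is decidable whether a
code between sofic shifts has a right inverse. Neither result allows the code to
be prescribed on an arbitrary sofic subshift. In particular, the codes between
sofic shifts that have a \emph{left} inverse are left without a characterization
in~\cite{salotorma}. To our knowledge, the following problem has remained open.

\begin{problem}\label{prob:ext}
Given sofic shifts $Z\subseteq X$ and $Y$ and a code $f:Z\to Y$, decide whether
$f$ extends to a code $X\to Y$.
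\end{problem}

Other questions stop at the same place. Von Neumann regularity of a cellular
automaton is known to be decidable on mixing shifts of finite type, where the
extension lemma applies~\cite{salo}. The weak equivalence of M.-P.~B\'eal and
D.~Perrin~\cite{bealperrin} has been classified for shifts of finite
type~\cite{barthdykstra}, whereas for sofic shifts we know only of
invariants~\cite{chaubardcosta}. Each of these questions asks for a code $g$ such
that every pair $(x,g(x))$ satisfies a condition expressible by a finite
automaton. They are thus instances of a sliding block version of Church's
synthesis problem~\cite{buchilandweber}, and we treat them in that generality.

Section~\ref{sec:defs} contains the definitions and the basic tools.
In Section~\ref{sec:regular} we decide the synthesis problem for all regular
specifications (Theorem~\ref{thm:regular}). This settles
Problem~\ref{prob:ext} and the questions just mentioned.
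In Section~\ref{sec:causal} we decide it for sofic specifications when the
anticipation is prescribed (Theorem~\ref{thm:causal}), which covers one-sided
shifts. In Section~\ref{sec:onto} we solve the surjective form of
Problem~\ref{prob:ext} for irreducible shifts of unequal entropy
(Theorem~\ref{thm:onto}).

In all three sections we take a code that is assumed to exist and rebuild it.
The proofs use Krieger's markers~\cite{krieger82} together with pumping in a
finite monoid, a combination already present in \cite{krieger11,salotorma}.
Summarizing an input word by the set of behaviours that an output can produce on
it is a device from the theory of delay games~\cite{hkt,kleinzimmermann}.
In their work on unification, S.~van Gool and J.~Marti~\cite{goolmarti} announced
an algorithm deciding whether a labelled graph receives a homomorphism from some
de Bruijn graph. That is the case $|\Phi|=1$ of our Lemma~\ref{lem:tracking}, and
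our two steps, merging and joining periodic orbits, correspond to the two
conditions in their criterion.

\section{Definitions and basic facts}\label{sec:defs}

We use the terminology of \cite{lindmarcus}. Alphabets are finite and nonempty.
The language of a subshift $X$ is $\lang(X)$, its entropy is $h(X)$, and $x_I$ is
the restriction of $x$ to an interval $I$ of $\Z$. A pair of words of equal
length over $A$ and $B$ is identified with a word over $A\times B$, and likewise
for sequences.

\subsection*{Codes}
A \emph{(sliding block) code} with \emph{memory} $m$ and \emph{anticipation} $a$
is a map of the form $g(x)_i=G(x_{[i-m,i+a]})$. It has \emph{radius} $\rho$ if we
can take $m=a=\rho$, and it is \emph{causal} if we can take $a=0$. A code defined
on a subshift of $A^\Z$ extends to a code $A^\Z\to B^\Z$, since $G$ can be
completed arbitrarily. A \emph{factor map} is a surjective code.

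\subsection*{Sofic shifts and magic words}
A sofic shift is given by a \emph{presentation}: a finite labelled graph in which
every vertex lies on a bi-infinite path. Its points are the labels of the
bi-infinite paths, and its words are the labels of the finite paths. We write SFT
for shift of finite type.

An irreducible sofic shift $X$ has a minimal right-resolving presentation, which
is strongly connected. A word of $\lang(X)$ is \emph{magic} if all the paths that
it labels in this presentation end at the same vertex. Magic words exist and can
be computed, and a word of $\lang(X)$ that contains a magic word is
magic~\cite[Section~3.3]{lindmarcus}.

\subsection*{Regular specifications}
A set $R\subseteq C^\Z$ is \emph{regular} if there is a finite $C$-labelled graph,
with two sets of vertices $F_-$ and $F_+$, such that $R$ consists of the labels of
the bi-infinite paths that visit $F_-$ at infinitely many negative times and $F_+$
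at infinitely many positive times. Sofic shifts are regular. Regular sets are
effectively closed under Boolean operations, their emptiness is decidable, and
they are the sets defined by monadic second-order sentences over
$(\Z,<)$~\cite{nivatperrin}, \cite[Chapter~IX]{perrinpin}.

A \emph{regular specification} is a regular set $R\subseteq(A\times B)^\Z$. A code
$g:A^\Z\to B^\Z$ \emph{solves} $R$ if $(x,g(x))\in R$ for every $x\in A^\Z$. The
graph of a code is an SFT, so it is decidable whether a given code solves $R$.

\subsection*{Recognition by a monoid}
A \emph{factorization} of a bi-infinite sequence is a decomposition into
consecutive nonempty finite words $(w_k)_{k\in\Z}$. A morphism $\eta$ from $C^*$ to
a finite monoid $S$ \emph{recognizes} $R$ if the following holds: whenever $z$ and
$z'$ have factorizations $(w_k)$ and $(w'_k)$ with $\eta(w_k)=\eta(w'_k)$ for all
$k$, we have $z\in R\Leftrightarrow z'\in R$. The next fact is standard.

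\begin{prop}\label{prop:monoid}
From a regular set one can compute a morphism that recognizes it.
\end{prop}

\begin{proof}
For each pair of vertices $p,q$, record whether $w$ labels a path from $p$ to $q$,
whether it labels such a path meeting $F_-$, and whether it labels such a path
meeting $F_+$. Having the same record is a congruence of finite index. Let $\eta$
be the quotient map. Given an accepting path for $z$, replace its part labelled
$w_k$ by a path labelled $w'_k$ with the same ends. For $k<0$ choose it to meet
$F_-$ if the original part does, and for $k\ge0$ do the same with $F_+$. The
resulting path accepts $z'$.
\end{proof}

\subsection*{Types}
Let $\eta:(A\times B)^*\to S$ recognize a specification $R$. The \emph{type} of
$u\in A^*$ is
\[
\tau(u)=\{\eta(u,v): v\in B^{|u|}\}\subseteq S .
\]
We have $\tau(uu')=\tau(u)\tau(u')$, so $\tau$ is a morphism into a monoid with
$2^{|S|}$ elements. Types let us carry an output from one input to another, even
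when the corresponding factors have different lengths.

\begin{prop}\label{prop:transfer}
Let $g$ solve $R$. Let $x,\hat x\in A^\Z$ have factorizations $(u_k)$ and
$(\hat u_k)$ with $\tau(u_k)=\tau(\hat u_k)$ for all $k$, and let $\hat v_k$ be the
part of $g(\hat x)$ lying over $\hat u_k$. Then there are words
$v_k\in B^{|u_k|}$ with $\eta(u_k,v_k)=\eta(\hat u_k,\hat v_k)$. For any such words,
the sequence $y$ that carries $v_k$ over $u_k$ satisfies $(x,y)\in R$.
\end{prop}

\begin{proof}
The words exist because $\eta(\hat u_k,\hat v_k)\in\tau(\hat u_k)=\tau(u_k)$. The
conclusion holds because $(\hat x,g(\hat x))\in R$ and $\eta$ recognizes $R$.
\end{proof}

\subsection*{Periods and markers}
A finite or infinite word has \emph{period} $p$ if any two of its letters at
distance $p$ are equal. By the theorem of Fine and Wilf~\cite{lothaire}, a word of
length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. We use the
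following consequence freely: if a word has least period $p<N$, then each of its
factors of length at least $2N-1$ has least period $p$.

Suppose that some positions of $\Z$ are marked. Cutting $\Z$ just after each mark
divides it into \emph{gaps}. A gap is an interval $(i,j]$ between consecutive
marks, a half-line, or the whole of $\Z$. We need Krieger's marker lemma with an
explicit radius.

\begin{prop}[{After \cite{krieger82}}]\label{prop:markers}
Let $N\ge2$ and $D=N|A|^{2N}$. There is a code of radius $D$ that marks positions
in each $x\in A^\Z$ in such a way that distinct marks are at distance at least
$N$, and $x$ has a period smaller than $N$ on every gap with at least $2N$
positions.
\end{prop}

\begin{proof}
List the words $w_1,\dots,w_q$ of length $2N$ that have no period smaller than $N$.
At stage $k$, mark each $t$ such that $x_{(t-N,t+N]}=w_k$ and no position at
distance less than $N$ from $t$ was marked at an earlier stage. Two occurrences of
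$w_k$ are at distance at least $N$, so the same is true of any two marks. The
decision made at stage $k$ depends on the letters within distance $kN\le D$.

Suppose that $(t-N,t+N]$ lies in a gap. No mark is at distance less than $N$ from
$t$, so $x_{(t-N,t+N]}$ is not in the list. Two consecutive windows of this kind
share $2N-1$ letters, hence have the same least period. This is then a period on
the whole gap.
\end{proof}

\section{Regular specifications}\label{sec:regular}

A solution of large radius needs long words to work on. We show that it can be
given long words in place of short ones (Lemma~\ref{lem:pump}). This bounds the
radius of a solution (Theorem~\ref{thm:regular}) and decides the problems of the
introduction (Corollary~\ref{cor:regular}).

Throughout this section $\eta:(A\times B)^*\to S$ recognizes $R$, and
\[
N=2^{|S|},\qquad \ell=N^2,\qquad D=N|A|^{2N}.
\]

\begin{lemma}\label{lem:pump}
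Let $\rho\ge1$. For every $u\in A^*$ with $|u|\ge N$ there is a word $\hat u$ with
$\tau(\hat u)=\tau(u)$ and $|\hat u|\ge\rho$. If $|u|=\ell$ and $u$ has least period
$p<N$, then we can take $\hat u=c^ku$ for some $k$, where $c$ is the prefix of $u$
of length $p$.
\end{lemma}

\begin{proof}
There are at most $N$ types, so two prefixes of $u$ have the same type. Thus
$u=u_1u_2u_3$ with $u_2$ nonempty and $\tau(u_1u_2)=\tau(u_1)$. Take
$\hat u=u_1u_2^{\rho}u_3$.

In the periodic case, $\tau(c^i)=\tau(c^j)$ for some $0\le i<j\le N$. Since $c^i$ is
a prefix of $u$, we can take $k=\rho(j-i)$.
\end{proof}

\begin{theorem}\label{thm:regular}
If some code solves $R$, then a code of radius $6\ell+D$ solves $R$. Hence it is
decidable whether a regular specification has a solution, and a solution can be
computed when there is one.
\end{theorem}

\begin{proof}
Let $g$ be a solution of radius $\rho\ge1$. For each word $u$ with
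$N\le|u|<3\ell$, fix $\hat u$ as in Lemma~\ref{lem:pump}, using the periodic form
whenever it applies.

Mark $x\in A^\Z$ as in Proposition~\ref{prop:markers}. Call a gap \emph{short} if it
has fewer than $3\ell$ positions, and \emph{long} otherwise. On a long gap, $x$ has
a least period $p<N$. At each finite end of a long gap, cut off an interval of
$\ell$ positions and call it a \emph{buffer}. What remains of the gap is its
\emph{core}. Short gaps and buffers are called \emph{pieces}. The pieces and cores
partition $\Z$, and the length of every piece lies in $[N,3\ell)$.

Form $\hat x$ from $x$ by replacing the word $u$ on each piece by $\hat u$ and
keeping the cores. The position of the origin in $\hat x$ is irrelevant. Since
$\ell\ge2N$, a buffer has the same least period as its gap, so it is lengthened by
whole periods. Therefore:
\begin{itemize}
\item[$(*)$] in $\hat x$, the periodic pattern of a core continues for at least
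$\rho$ letters beyond each finite end of the core.
\end{itemize}

We define $y=g'(x)$ as follows. At a position of a core, copy the letter of
$g(\hat x)$ at the corresponding position. For a piece carrying $u$, let $\hat v$ be
the part of $g(\hat x)$ over $\hat u$, and write on the piece the lexicographically
least $v\in B^{|u|}$ with $\eta(u,v)=\eta(\hat u,\hat v)$. Apply
Proposition~\ref{prop:transfer} to the factorization of $x$ into pieces and single
letters of cores. It shows that $y$ is well defined and that $(x,y)\in R$.

The map $g'$ commutes with the shift, and it remains to bound its radius. The marks
within distance $3\ell$ of a position tell us whether it lies in a core and, if it
does not, which piece contains it.

Suppose that $t$ lies in a core. Then $(t-N,t+N]$ lies in the same gap, so the word
$x_{(t-N,t+N]}$ determines the point $z$ of period $p$ that agrees with $x$ on this
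gap. By $(*)$, we have $y_t=g(z)_t$.

Suppose that $t$ lies in a piece carrying $u$. The word $\hat v$ is determined by
$\hat u$ and by the $\rho$ letters of $\hat x$ on each side of it. Consider one side.
If the neighbour on that side is a piece carrying $u'$, these letters belong to
$\hat u'$ and are determined by $u'$. If the neighbour is a core, then our piece is
one of its buffers, and by $(*)$ these letters are the periodic continuation of
$\hat u$.

In all cases, $y_t$ is determined by the marks and letters within distance $6\ell$
of $t$. So $g'$ is a code of radius $6\ell+D$. To decide whether $R$ has a solution,
compute $\eta$ by Proposition~\ref{prop:monoid} and test the finitely many codes of
this radius.
\end{proof}

\begin{cor}\label{cor:regular}
The following questions are decidable for arbitrary sofic shifts
$Z\subseteq X\subseteq A^\Z$, $Y\subseteq B^\Z$ and $W$.
\begin{enumerate}
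\item[(a)] Given a code $f:Z\to Y$, does it extend to a code $g:X\to Y$? Given also
codes $p:Y\to W$ and $q:X\to W$, is there an extension with $p\circ g=q$?
\item[(b)] Does a given code $f:Y\to X$ have a left inverse? In particular, is $Z$
a retract of $X$?
\item[(c)] Is a given code $f:X\to X$ von Neumann regular, that is, is there a code
$g:X\to X$ with $f\circ g\circ f=f$?
\item[(d)] Is there a code $g:A^\Z\to B^\Z$ with $g^{-1}(Y)=X$? Are $X$ and $Y$
weakly equivalent, that is, are there such codes in both directions?
\item[(e)] Does a given code $f:X\to Y$ extend to a code into $Y$ from some SFT
containing $X$? For a factor map this is the steadiness of \cite{barthdykstra}.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:regular} to the following conditions on $(x,y)$. Each one
defines a Boolean combination of sofic shifts.
\begin{enumerate}
\item[(a)] If $x\in X$, then $y\in Y$ and $p(y)=q(x)$. If $x\in Z$, then $y=f(x)$.
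For the first question take $W$ to be a single point.
\item[(b)] If $x\in X$, then $y\in Y$. If $x\in f(Y)$, then $y\in Y$ and $f(y)=x$.
When $f$ is injective, which is decidable, the solutions restrict to the left
inverses of $f$. Otherwise there is no left inverse.
\item[(c)] The conditions in (b), with $Y=X$.
\item[(d)] $x\in X$ if and only if $y\in Y$.
\item[(e)] Extend the local rule of $f$ to $A^\Z$. Any two extensions of $f$ agree
on some SFT containing $X$, so this choice does not matter. Take the output
alphabet $\{0,1\}$, and require that $x\in X$ implies $y=0^\Z$ and that $y=0^\Z$
implies $f(x)\in Y$. This expresses (e), because the sets $g^{-1}(0^\Z)$ are exactly
the SFTs in $A^\Z$.\qedhere
\end{enumerate}
\end{proof}

\section{Codes with prescribed anticipation}\label{sec:causal}

The code built in Section~\ref{sec:regular} reads a whole piece before writing on
it, which a causal code cannot do. We first bound the memory needed to follow a
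path in a finite graph causally (Lemma~\ref{lem:tracking}). We then reduce
synthesis to that task (Theorem~\ref{thm:causal}) and apply the result to
one-sided shifts (Corollary~\ref{cor:causal}).

Consider the following data:
\begin{itemize}
\item a finite $A$-labelled graph with vertex set $V$;
\item a finite set $\Phi$ with a right action of $A^*$, and a map $\varphi$ from the
left-infinite words over $A$ \emph{onto} $\Phi$ such that
$\varphi(za)=\varphi(z)a$;
\item sets $\Phi_v\subseteq\Phi$, for $v\in V$, such that
$\Phi_va\subseteq\Phi_{v'}$ for every edge $v\xrightarrow{a}v'$.
\end{itemize}
A \emph{tracking} is a causal code $\kappa:A^\Z\to V^\Z$ such that, for all $x$ and
$t$,
\begin{enumerate}
\item[(T1)] $\kappa(x)_{t-1}\xrightarrow{x_t}\kappa(x)_t$ is an edge;
\item[(T2)] $\varphi(x_{(-\infty,t]})\in\Phi_{\kappa(x)_t}$.
\end{enumerate}
Along a path that satisfies (T1), condition (T2) at one time implies (T2) at all
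later times.

\begin{lemma}\label{lem:tracking}
Let $N\ge\max(2,|V|^{|V|}|\Phi|^{|\Phi|})$ and $D=N|A|^{2N}$. If there is a
tracking, then there is one with memory $3D+(|V|+2)N$.
\end{lemma}

\begin{proof}
Let $\kappa(x)_t=K(x_{(t-\rho,t]})$ be a tracking, with $\rho\ge1$, and let
$U=K(A^\rho)$. For each $v\in U$ choose $m_v\in A^\rho$ with $K(m_v)=v$. For
$u\in A^*$, let $v\star u$ be the value of $K$ on the last $\rho$ letters of $m_vu$.
Then $v\star\varepsilon=v$, where $\varepsilon$ is the empty word, and
$v\star u\xrightarrow{a}v\star ua$ is an edge by (T1). These paths merge after $\rho$
steps. We first make them merge after $N$ steps.

\begin{claim}\label{claim:merge}
There are vertices $v\circ w\in U$, for $v\in U$ and $w\in A^*$, such that
$v\circ\varepsilon=v$ and $v\circ w\xrightarrow{a}v\circ wa$ is always an edge.
Moreover, if $|w|\ge N$, then $v\circ w$ is a vertex $\lambda(w)$ independent of
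$v$, and $\Phi w\subseteq\Phi_{\lambda(w)}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:merge}]
The \emph{profile} of a word $u$ is the pair formed by the map $v\mapsto v\star u$ on
$U$ and the action of $u$ on $\Phi$. There are at most $N$ profiles. The
\emph{weight} of a profile is the largest value of $\min(|u|,\rho)$ among the words
$u$ with that profile. For each profile, choose a representative word that attains
its weight.

Let $\varepsilon^\sharp$ be the representative of the profile of $\varepsilon$.
Inductively, let $(wa)^\sharp$ be the representative of the profile of $w^\sharp a$.
Put $v\circ w=v\star w^\sharp$. Then $v\circ\varepsilon=v$ and
$v\circ wa=v\star w^\sharp a$, which gives the required edges. By induction,
$w^\sharp$ and $w$ act in the same way on $\Phi$.

Each time a letter is appended to $w$, the weight of the profile of $w^\sharp$
increases strictly, unless it already equals $\rho$, in which case it stays equal to
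$\rho$. As there are at most $N$ profiles, $|w|\ge N$ implies $|w^\sharp|\ge\rho$. Then
$v\star w^\sharp$ is the value $\lambda(w)$ of $K$ on the last $\rho$ letters of
$w^\sharp$. For every left-infinite word $z$, condition (T2) gives
$\varphi(z)w=\varphi(zw^\sharp)\in\Phi_{\lambda(w)}$. Since $\varphi$ is onto, the
claim follows.
\end{proof}

\begin{claim}\label{claim:join}
Let $z\in A^\Z$ have least period $p<N$, let $s\in\Z$ and let $v\in U$. There is a
path in $U$ that starts from $v$ at time $s$, is labelled $z_{(s,\infty)}$, and is at
$\kappa(z)_t$ at every time $t\ge s+|V|N$. It can be chosen to depend only on $v$ and
$z_{(s,s+p]}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:join}]
Form a graph on $U\times\Z/p\Z$ by joining $(v',t)$ to $(v'',t+1)$ whenever
$v'\xrightarrow{z_{t+1}}v''$. The vertices $(\kappa(z)_t,t)$ form a cycle. The path
$(v\star z_{(s,t]},t)_{t\ge s}$ starts at $(v,s)$ and reaches this cycle. Hence some
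path from $(v,s)$ reaches it in fewer than $|V|p$ steps. Follow such a path, and
then follow the cycle.
\end{proof}

Mark $x$ as in Proposition~\ref{prop:markers}, and say that there is a
\emph{signal} at time $s$ if $s-D$ is marked. This depends only on $x_{[s-2D,s]}$, and
distinct signals are at distance at least $N$. We define a path $(v_t)$ in $U$.
After a signal at $s$, and up to and including the time of the next signal, the
path goes through the following phases.
\begin{enumerate}
\item For $s<t\le s+N$, put $v_t=v_s\circ x_{(s,t]}$.
\item Suppose that $x_{(s-N,s+N]}$ has least period $p<N$, and let $z$ be the point
of period $p$ that extends it. Starting from $v_{s+N}$ at time $s+N$, follow the
path of Claim~\ref{claim:join} for as long as $x$ agrees with $z$. If there is no
such $p$, skip this phase.
\item Let $s'\ge s+N$ be the last time covered by the first two phases. For $t>s'$,
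put $v_t=v_{s'}\circ x_{(s',t]}$.
\end{enumerate}
The next signal may cut phases 2 and 3 short, but phase 1 is always completed.
Since $v_{s+N}=\lambda(x_{(s,s+N]})$ does not depend on $v_s$, the definition involves
no infinite regress.

If $x$ has a first signal, or no signal at all, then it agrees on a left half-line
with a point $z$ of period less than $N$. We then begin with $v_t=\kappa(z)_t$ for as
long as $x$ agrees with $z$. We count this as phase 2 and follow it by phase 3, both
up to the first signal.

The path satisfies (T1). It satisfies (T2) at the end of each phase 1, by
Claim~\ref{claim:merge}. It also satisfies (T2) throughout an initial phase 2,
because $\kappa$ is a tracking. So (T2) holds at arbitrarily early times, and hence
at all times.

The construction commutes with the shift. Put $E=D+(|V|+2)N$. We show that $v_t$ is
determined by $x_{(t-E-N,t]}$ and the signals in $[t-E,t]$. This gives memory $E+2D$,
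as required.

Suppose that there is a signal at some $s\in[t-E,t-N]$. Then $v_{s+N}$ and all later
vertices up to $v_t$ are computed from $x_{(s-N,t]}$ and the signals in $(s,t]$.

Otherwise put $r=t-N-D$. There is no mark in $[t-E-D,r]$, so this interval lies in a
gap. On this gap $x$ agrees with a point $z$ of period less than $N$, and $z$ is
determined by $x_{(r-2N,r]}$. If the gap is infinite to the left, then $r$ belongs to
the initial phase 2, so $v_r=\kappa(z)_r$. If the gap begins just after a mark $i$,
then $s=i+D<t-E$ is the last signal up to time $r$. We have $s-N\ge i$ and
$s+N+|V|N\le r$. So phase 2 started at time $s+N$ with the point $z$, it is still
running at time $r$, and again $v_r=\kappa(z)_r$. In both cases the rest of this phase
follows $\kappa(z)$. Hence $v_t$ is computed from $x_{(r-2N,t]}$ and the signals in
$(r,t]$. As $r-2N\ge t-E$, the proof is complete.
\end{proof}

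A \emph{sofic specification} is a finite conjunction of conditions
\[
x\in X_j\ \Longrightarrow\ (x,y)\in R_j,
\]
where $X_j\subseteq A^\Z$ and $R_j\subseteq(A\times B)^\Z$ are sofic shifts. The
specifications used for parts (a), (b) and (c) of Corollary~\ref{cor:regular} have
this form.

\begin{theorem}\label{thm:causal}
Given a sofic specification and an integer $a$, it is decidable whether the
specification has a solution with anticipation $a$ and arbitrary memory. Such a
solution can be computed when there is one.
\end{theorem}

\begin{proof}
After shifting the second coordinate of each $R_j$, we may assume $a=0$. Fix
presentations of all the $X_j$ and $R_j$, with $k$ vertices in total.

For a left-infinite word $z$ over $A$, let $\varphi_j(z)$ be the set of terminal
vertices of the paths labelled $z$ in the presentation of $X_j$. Put
$\varphi=(\varphi_j)_j$, and let $\Phi$ be its range. Define $\psi=(\psi_j)_j$ and its
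range $\Psi$ in the same way from the $R_j$. Letters act on these tuples of sets by
following edges. Thus $A\times B$ acts on $\Phi\times\Psi$, a set with at most $2^k$
elements.

Call $(\alpha,\beta)\in\Phi\times\Psi$ \emph{safe} if $\alpha_j\ne\emptyset$ implies
$\beta_j\ne\emptyset$ for every $j$. Let $V$ be the set of all sets of safe pairs. For
$c\in A$, draw an edge $v\xrightarrow{c}v'$ if $v\cdot(c,b)\subseteq v'$ for some
$b\in B$. Let $\Phi_v$ be the projection of $v$ to $\Phi$. These data have the form
required by Lemma~\ref{lem:tracking}. We show that there is a causal solution if and
only if there is a tracking.

$\Rightarrow$: Let $g$ be a causal solution with memory $\rho\ge1$. It acts on
left-infinite words. For $m\in A^\rho$, put
\[
K(m)=\{(\varphi(z),\psi(z,g(z))) : z\text{ is left-infinite and ends with }m\}.
\]
These pairs are safe. Indeed, if $\varphi_j(z)\neq\emptyset$, then $z$ extends to a
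point of $X_j$, so $(z,g(z))$ extends to a point of $R_j$. If $z$ ends with $m$, the last
letter of $g(zc)$ depends only on $mc$. Therefore $\kappa(x)_t=K(x_{(t-\rho,t]})$
satisfies (T1). Taking $z=x_{(-\infty,t]}$ gives (T2).

$\Leftarrow$: Let $\kappa$ be a tracking with memory $M$. Let $y_t$ be the least
$b\in B$ such that $\kappa(x)_{t-1}\cdot(x_t,b)\subseteq\kappa(x)_t$. This defines a
causal code with memory $M+1$. Let $x\in X_j$ and $s<t$. By (T2), the set $\kappa(x)_s$
contains a pair $(\alpha,\beta)$ with $\alpha=\varphi(x_{(-\infty,s]})$. Its image
$(\alpha',\beta')$ under the word $(x,y)_{(s,t]}$ lies in $\kappa(x)_t$, so it is safe.
Now $\alpha'_j=\varphi_j(x_{(-\infty,t]})$ is nonempty, and hence so is $\beta'_j$. It
follows that $(x,y)_{(s,t]}\in\lang(R_j)$. This holds for all $s<t$, so
$(x,y)\in R_j$.

We have $|\Phi|\le2^k$ and $|V|\le2^{2^k}$. By the two implications and
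Lemma~\ref{lem:tracking}, if there is a causal solution, then there is one whose
memory is at most a number computable from $k$ and $|A|$. It remains to test
finitely many codes.
\end{proof}

A \emph{one-sided sofic shift} is the set of right rays $x_{[0,\infty)}$ of the points
of a sofic shift. The continuous shift-commuting maps between one-sided sofic shifts
are the codes with memory $0$. Reversing the coordinates in
Theorem~\ref{thm:causal} gives the following.

\begin{cor}\label{cor:causal}
Questions (a), (b) and (c) of Corollary~\ref{cor:regular} are decidable for one-sided
sofic shifts. In particular, it is decidable whether a code between one-sided sofic
shifts has a right inverse, and whether it has a left inverse.
\end{cor}

\section{Extensions to factor maps}\label{sec:onto}

We now ask for a surjective extension, in the setting of Boyle's theorem but with a
sofic target. A single magic word in the image turns out to be enough
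(Lemma~\ref{lem:onto}). This condition can be expressed by a regular specification
(Lemma~\ref{lem:witness}), which leads to Theorem~\ref{thm:onto}.

Throughout this section, $X$ and $Y$ are irreducible sofic shifts with $h(X)>h(Y)$,
and $\mu$ is a magic word of $Y$. We are given a sofic shift $Z\subsetneq X$, possibly
empty, and a code $f:Z\to Y$. We use the following case of Boyle's lower entropy
factor theorem~\cite{boyle83}: a mixing SFT with a fixed point is a factor of every
full shift of larger entropy.

\begin{lemma}\label{lem:onto}
If $g:X\to Y$ is a code with $\mu\in\lang(g(X))$, then there is a factor map $X\to Y$
that agrees with $g$ on $Z$.
\end{lemma}

\begin{proof}
Let $\rho$ be a radius of $g$. We work in the minimal right-resolving presentations
of $X$ and $Y$. Fix a vertex $I$ of the first. Distinct closed paths at $I$ have
distinct labels, and their number grows at exponential rate $h(X)$ along the
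multiples of the period of the graph. So there are an integer $n$ and a set
$\mathcal W$ of labels of closed paths of length $n$ at $I$ such that
\[
\exp(nh(Y))<|\mathcal W|<\exp(nh(X)).
\]
By the second inequality, some word of $\lang(X)$ occurs in no word of
$\mathcal W^*$. Choose a closed path at $I$ whose label $b$ contains this word, a
word outside $\lang(Z)$, a magic word of $X$, and a word that the local rule of $g$
maps to $\mu$. Every path labelled $b$ ends at $I$.

The image of $\cdots bbb\cdots$ is $\cdots ddd\cdots$, where $d$ is the word lying over
$b$. Since $d$ contains $\mu$, all paths labelled $d$ end at the same vertex $J$. Since
$dd\in\lang(Y)$, the word $d$ labels a closed path at $J$.

Fix $w_0\in\mathcal W^{|b|}$ and put $c=w_0bw_0$. Let $m$ be a multiple of $|b|$, put
$\ell=|c|+mn$, and let $\mathcal C=\{cw:w\in\mathcal W^m\}$. Then $|b|$ divides $\ell$.
We take $m$ large enough that
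\[
\ell>2|c|,\qquad \ell\ge\rho,\qquad |\mathcal C|=|\mathcal W|^m>\exp(\ell h(Y)).
\]
A \emph{block} of $x\in X$ is an interval that carries a word of $\mathcal C$ and is
immediately followed by $c$.

\begin{claim}\label{claim:blocks}
Distinct blocks are disjoint.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:blocks}]
Let $\alpha$ and $\beta$ be the first and last positions at which an occurrence of $b$
starts in $c$. Let $w\in\mathcal W^m$. The word $b$ does not occur in $w_0ww_0$, and
$|w_0|\ge|b|$. So each occurrence of $b$ in $cwc$ lies within one of the two copies of
$c$, and starts in $[\alpha,\beta]\cup[\ell+\alpha,\ell+\beta]$. Suppose that $c$ also
occurs in $cwc$ at an offset $\delta$ with $0<\delta<\ell$. Then
$\delta+\beta\ge\ell+\alpha$ and $\delta+\alpha\le\beta$. This gives
$\ell\le2(\beta-\alpha)<2|c|$, a contradiction.
\end{proof}

A \emph{run} is a maximal sequence of adjacent blocks. Obtain $x^\flat$ from $x$ by
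writing $b^{\ell/|b|}$ on each block that is not the first of its run. Each word of
$\mathcal C$ is magic and labels a closed path at $I$. So a path presenting $x$ is at
$I$ at the end of every block, and hence at both ends of every rewritten block.
Therefore $x\mapsto x^\flat$ is a code from $X$ to $X$.

Call a block \emph{deep} if its run has at least three blocks before it and at least
one after it. Since $\ell\ge\rho$, the point $g(x^\flat)$ carries $d^{\ell/|b|}$ on each
deep block and on the block just before it. So a path presenting $g(x^\flat)$ is at $J$
at both ends of every deep block. Consequently, on each maximal sequence of adjacent
deep blocks we may substitute the label of any path that is at $J$ at the finite ends
of the sequence. The resulting point is still in $Y$.

Let $H$ be the graph whose vertices are those of the cyclic class of $J$, and whose
edges are the paths of length $\ell$ between them. There is a closed path of length
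$\ell$ at $J$. So the edge shift $\Sigma$ of $H$ is mixing, has a fixed point, and has
entropy $\ell h(Y)$~\cite[Section~4.5]{lindmarcus}. By Boyle's theorem there is a
factor map $\chi:\mathcal C^\Z\to\Sigma$. Choose a radius $r$ of $\chi$ so large that
any two vertices of $H$ are joined by a path of length $r$, and fix such a path for
each ordered pair.

We now modify $g(x^\flat)$ on each maximal sequence of more than $2r$ adjacent deep
blocks. On a block with at least $r$ blocks of the sequence on each side, write the
label of the edge of $H$ computed by $\chi$. If the sequence has a left end, use on its
first $r$ blocks the fixed path from $J$ to the start of these edges. If it has a
right end, use on its last $r$ blocks the fixed path back to $J$. This defines a code
$g':X\to Y$. Points of $Z$ have no blocks, so $g'$ agrees with $g$ on $Z$.

Let $y\in Y$. Some shift of $y$ is the label of a point $\chi(\xi)$ of $\Sigma$. The
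concatenation of the words $\xi_i\in\mathcal C$ is a point of $X$. By
Claim~\ref{claim:blocks}, its blocks are exactly these words. They are all deep, so
$g'$ maps this point to a shift of $y$. Hence $g'$ is onto.
\end{proof}

\begin{lemma}\label{lem:witness}
One can compute a word $w\in\lang(X)$ with the following property. The code $f$ has
an extension $g:X\to Y$ with $\mu\in\lang(g(X))$ if and only if the following regular
specification has a solution:
\begin{equation}\label{eq:spec}
\begin{gathered}
x\in X\Rightarrow y\in Y,\qquad x\in Z\Rightarrow y=f(x),\\
w\text{ occurs in }x\ \Rightarrow\ \mu\text{ occurs in }y.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the conjunction of the first two conditions, and let $\eta$ recognize $R$.
By taking a product with a further morphism, we may assume that $\eta(u,v)$ determines
whether $\mu$ occurs in $v$. Since $\lang(X)$ is a regular language, we can compute a
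finite set $\mathcal U\subseteq\lang(X)$ with $\tau(\mathcal U)=\tau(\lang(X))$.

Let $w\in\lang(X)$ be a nonempty word that contains every word of $\mathcal U$ and is
\emph{unbordered}, meaning that two distinct occurrences of $w$ never overlap. Such a
word can be found by search, provided that it exists. To see that it does, take a
word $w_1\in\lang(X)$ containing all of $\mathcal U$, and a word $w_2\in\lang(X)$ with
two disjoint occurrences of $w_1$. As $X$ is an infinite irreducible sofic shift,
infinitely many of its periodic points contain $w_2$. One of them has least period
$P\ge|w_2|$. Its lexicographically least factor of length $P$ is a Lyndon word, hence
unbordered~\cite{lothaire}, and contains at least one of the two occurrences of $w_1$.

$\Leftarrow$: A solution of \eqref{eq:spec} restricts to an extension of $f$. The word
$\mu$ occurs in its image because $w\in\lang(X)$.

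$\Rightarrow$: Extend $g$ to $A^\Z$, so that it solves $R$. Let $u\in\lang(X)$ be a word
that the local rule of $g$ maps to $\mu$. Choose $u_0\in\mathcal U$ with
$\tau(u_0)=\tau(u)$, and obtain $\hat w$ from $w$ by replacing one occurrence of $u_0$ by
$u$. Then $\tau(\hat w)=\tau(w)$.

Given $x\in A^\Z$, form $\hat x$ by replacing every occurrence of $w$ by $\hat w$. Outside
these occurrences, let $g'(x)$ copy the corresponding letters of $g(\hat x)$. On an
occurrence, write the least $v$ with $\eta(w,v)=\eta(\hat w,\hat v)$, where $\hat v$ is the
corresponding part of $g(\hat x)$. Since $\hat w$ is nonempty, a bounded part of $\hat x$
is determined by a bounded part of $x$, so $g'$ is a code. It solves $R$ by
Proposition~\ref{prop:transfer}. Each $\hat v$ contains $\mu$, and hence so does each
$v$. Thus $g'$ solves \eqref{eq:spec}.
\end{proof}

\begin{theorem}\label{thm:onto}
Let $X$ and $Y$ be irreducible sofic shifts with $h(X)>h(Y)$, and let $Z\subsetneq X$ be
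sofic. A code $f:Z\to Y$ extends to a factor map $X\to Y$ if and only if it extends to
a code $X\to Y$ in whose image some magic word of $Y$ occurs. It is decidable whether
this is the case.
\end{theorem}

\begin{proof}
$\Rightarrow$: Every magic word of $Y$ occurs in the image of a factor map.

$\Leftarrow$: This is Lemma~\ref{lem:onto}.

The same two arguments apply to one fixed magic word $\mu$. Decidability then follows
from Lemma~\ref{lem:witness} and Theorem~\ref{thm:regular}.
\end{proof}

Taking $Z$ empty removes the aperiodicity hypothesis from the decidability result
of~\cite{krieger11}.

\begin{cor}\label{cor:onto}
Given irreducible sofic shifts $X$ and $Y$ with $h(X)>h(Y)$, it is decidable whether
$Y$ is a factor of $X$.
\end{cor}

\section{Concluding remarks and questions}

We have shown that the existence of a code is decidable under any regular condition
relating an input to its own image. This does not carry over to higher dimensions:
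on $\Z^2$, it is already undecidable whether a surjective cellular automaton has a
right inverse~\cite{salo}.

Theorem~\ref{thm:causal} covers fewer specifications than Theorem~\ref{thm:regular}.
Its proof checks that $(x,y)\in R_j$ on finite windows, so it needs the sets $R_j$ to be
closed. In particular, we have not treated the one-sided form of weak equivalence.

\begin{question}
Is it decidable whether an arbitrary regular specification has a causal solution?
\end{question}

Our algorithms search through all codes up to a bound on the window, and we have made
no attempt to optimize these bounds.

\begin{question}
What is the computational complexity of the extension problem for one-sided sofic
shifts?
\end{question}

\end{document}
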